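\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\vr}{\varepsilon}
\newcommand{\va}{\varphi}

\title{\bf A short existence proof for the Brezis-Nirenberg type problem of the critical Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Gao and Yang for
$$
-\Delta u=\Big(\int_{\Omega}\frac{|u(y)|^{2_{\mu}^{\ast}}}{|x-y|^{\mu}}dy\Big)|u|^{2_{\mu}^{\ast}-2}u+\lambda u,\qquad u\in H_0^1(\Omega),
$$
where $\Omega\subset\R^N$ is a bounded Lipschitz domain, $0<\mu<N$ and $2_{\mu}^{\ast}=(2N-\mu)/(N-2)$. All cases are derived from one finite dimensional minimax argument, with no Palais-Smale condition and no asymptotic expansion of the nonlocal term. For $N=3$ a count of eigenvalues gives a nontrivial solution for every large $\lambda$, including the Dirichlet eigenvalues.
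\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\geq3$, be a bounded domain and let $2^*=2N/(N-2)$. The study of the problem
\begin{equation}\label{local}
-\Delta u=|u|^{2^*-2}u+\lambda u,\qquad u\in H_0^1(\Omega),
\end{equation}
began with Brezis and Nirenberg \cite{BN}, who treated $\lambda$ below the first Dirichlet eigenvalue. For larger $\lambda$ and $N\geq4$, solutions were obtained by linking \cite{CFP}, by duality \cite{AS} and on a generalized Nehari manifold \cite{SWW}. Less is known when $N=3$. On a general domain, Cerami, Fortunato and Struwe \cite{CFS} found solutions for $\lambda$ in a left neighbourhood of each eigenvalue. Cheikh Ali and Premoselli \cite{CP} recently found them whenever the Green function of $-\Delta-\lambda$ has positive mass at some point.

This paper concerns the nonlocal analogue of \eqref{local}, the Choquard problem
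\begin{equation}\label{CCE}
-\Delta u=\Big(\int_{\Omega}\frac{|u(y)|^{p}}{|x-y|^{\mu}}dy\Big)|u|^{p-2}u+\lambda u,\qquad u\in H_0^1(\Omega),
\end{equation}
where $0<\mu<N$ and $p:=2_\mu^*=(2N-\mu)/(N-2)$. Gao and Yang \cite{GY} approached \eqref{CCE} through a nonlocal Brezis-Lieb lemma, a local Palais-Smale condition, expansions of double integrals of truncated bubbles, and the mountain pass and linking theorems. The associated minimization problem for $N=3$ is studied further in \cite{G}.

The exponent $p$ is dictated by the Hardy-Littlewood-Sobolev inequality, which we recall together with the Sobolev inequality. We write $|\cdot|_q$ for the norm of $L^q(\R^N)$, and we extend functions on $\Omega$ by zero.

\begin{Prop}\label{HLS}
(See \cite[Theorems 4.3 and 8.3]{LL}.) Let $r=2N/(2N-\mu)=2^*/p$. For $\vr>0$ let
$$
U_\vr(x)=c_N\Big(\frac{\vr}{\vr^2+|x|^2}\Big)^{\frac{N-2}{2}},
$$
with $c_N>0$ chosen so that $|U_\vr|_{2^*}=1$.\\
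(i) There is a constant $C(N,\mu)>0$ such that
$$
D(f,h):=\frac1{C(N,\mu)}\int_{\R^N}\int_{\R^N}\frac{f(x)h(y)}{|x-y|^\mu}dxdy
$$
satisfies $|D(f,h)|\leq|f|_r|h|_r$, with equality for $f=h=U_\vr^p$.\\
(ii) The best constant $S$ in $S|u|_{2^*}^2\leq|\nabla u|_2^2$ is attained by $U_\vr$, and $-\Delta U_\vr=SU_\vr^{2^*-1}$.
\end{Prop}

Let $0<\lambda_1<\lambda_2\leq\cdots$ be the Dirichlet eigenvalues of $-\Delta$ in $\Omega$. Let $e_1,e_2,\dots$ be corresponding $L^2$-orthonormal eigenfunctions; they are bounded. Put $\Y_k=\mbox{span}\{e_1,\dots,e_k\}$ and $\Y_0=\{0\}$. The complement $\Y_k^\perp$ is taken in $H_0^1(\Omega)$, and $\cn(\lambda)=\#\{i:\lambda_i\leq\lambda\}$.

The following is the existence theorem \cite[Theorem 1.4]{GY}, except that eigenvalues are no longer excluded in (ii). The separate nonexistence result of \cite{GY} for $\lambda<0$ is not discussed here.

\begin{thm}\label{EXS}
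Let $\Omega\subset\R^N$ be a bounded Lipschitz domain and let $0<\mu<N$.\\
(i) For $N\geq4$, problem \eqref{CCE} has a nontrivial solution whenever $\lambda>0$ is not a Dirichlet eigenvalue of $-\Delta$.\\
(ii) For $N=3$, there is $\lambda_*=\lambda_*(\Omega,\mu)$ such that \eqref{CCE} has a nontrivial solution for every $\lambda>\lambda_*$.
\end{thm}

We take critical points of a Rayleigh quotient on finite dimensional spaces. Their weak limit solves the equation, so it only remains to show that this limit is not zero. For $N\geq4$ we do so by bounding the nonlocal term from below by a linear functional. For $N=3$ we show that a zero limit would leave too few eigenvalues just above $\lambda$.

The case $N=3$ calls for a new argument. In the proof of Lemma 5.3 of the arXiv version of \cite{GY}, a gain of order $\lambda\vr$ is set against the error
$$
\sup_{v\in\Y_j}\big[(\lambda_j-\lambda)|v|_2^2+C\vr^{1/2}|v|_2\big]=\frac{C^2\vr}{4(\lambda-\lambda_j)},\qquad \lambda_j<\lambda<\lambda_{j+1}.
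$$
This error has the same order in $\vr$ as the gain, and its coefficient blows up as $\lambda\downarrow\lambda_j$. As written, that estimate therefore does not cover a half-line of parameters. Our proof of (ii) uses no bubbles. It relies instead on two classical linear theorems, the Cwikel-Lieb-Rozenblum inequality and Weyl's law.

Several ideas are borrowed. Showing only that a weak limit is nonzero goes back to \cite{BN}, and the linear functional is in the spirit of the dual method \cite{AS}. The test spaces are modelled on those of \cite{CFP} and \cite{CFS}. Lemma \ref{Morse} is a finite dimensional case of known Morse index bounds \cite{BL,LS,T}. Bahri and Lions \cite{BL} and Tanaka \cite{T} combined such bounds with eigenvalue estimates of Cwikel-Lieb-Rozenblum type for subcritical problems. Morse indices were applied to \eqref{local} with $N\geq7$ in \cite{SZ}, and a related link between Weyl asymptotics and existence appears for conformal eigenvalues in \cite{HPP}. We have not found Lemmas \ref{count} or \ref{Ineq}(iii) used for \eqref{CCE} in the literature.

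Throughout, $\|u\|=|\nabla u|_2$ and
$$
Q(u,\va)=\int_\Omega(\nabla u\cdot\nabla\va-\lambda u\va)dx,\qquad Q(u)=Q(u,u),
$$
$$
W_u=\frac{|x|^{-\mu}*|u|^p}{C(N,\mu)},\qquad \|u\|_{NL}=D(|u|^p,|u|^p)^{\frac1{2p}},\qquad R(u)=\frac{Q(u)}{\|u\|_{NL}^2}.
$$
Extrema of $R$ over a subspace are taken over its nonzero elements.

Section 2 contains the inequalities and the minimax argument. Parts (i) and (ii) of Theorem \ref{EXS} are proved in Sections 3 and 4.

\section{Preliminary results}

\begin{lem}\label{Ineq}
There is $c=c(\Omega,\mu)>0$ such that for all $u\in H_0^1(\Omega)$ and $\vr>0$:\\
(i) $c|u|_p\leq\|u\|_{NL}\leq|u|_{2^*}\leq S^{-1/2}\|u\|$;\\
(ii) $|W_u|_{2N/\mu}\leq\|u\|_{NL}^p$;\\
(iii) $\int_\Omega U_\vr^{2^*-1}|u|dx\leq\|u\|_{NL}$.
\end{lem}
\begin{proof}
(i) The first inequality holds because $|x-y|\leq\mbox{diam}\,\Omega$ on $\Omega\times\Omega$. The others follow from Proposition \ref{HLS}.

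(ii) The kernel $|x|^{-\mu}$ is a positive multiple of the convolution square of $|x|^{-(N+\mu)/2}$ (see \cite[Section 5.10]{LL}), so $D$ satisfies the Cauchy-Schwarz inequality. Hence for $0\leq h\in L^r(\R^N)$,
$$
\int_{\R^N}W_uh\,dx=D(|u|^p,h)\leq\|u\|_{NL}^pD(h,h)^{1/2}\leq\|u\|_{NL}^p|h|_r .
$$
The exponent dual to $r$ is $2N/\mu$, so (ii) follows.

(iii) Write $U=U_\vr$. By Proposition \ref{HLS}(i), $\int W_UU^pdx=1=|U^p|_r$ and $|W_U|_{2N/\mu}\leq1$. So equality holds in H\"older's inequality, which forces $W_U=U^{p(r-1)}=U^{2^*-p}$. Apply Jensen's inequality to $|u|/U$ and the probability measure $U^{2^*}dx$. Together with (ii), this gives
$$
\Big(\int U^{2^*-1}|u|dx\Big)^p\leq\int U^{2^*-p}|u|^pdx=\int W_uU^pdx\leq|W_u|_{2N/\mu}\leq\|u\|_{NL}^p.\qedhere
$$
\end{proof}

We use two standard facts of Morse theory on a closed manifold (see \cite[Chapter 6]{H}). First, smooth Morse functions are dense in $C^1$ and in $C^2$. Second, let $\alpha<\beta$ be regular values of a Morse function $F$ with $H_i(\{F\leq\beta\},\{F\leq\alpha\})\neq0$. Then $F$ has a critical point of index $i$ with value in $(\alpha,\beta)$. Homology has coefficients in $\mathbb{Z}_2$.

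\begin{lem}\label{Morse}
Let $X$ be a finite dimensional real vector space, and let $F\in C^1(X\setminus\{0\})$ satisfy $F(tu)=F(u)$ for $t\neq0$. Let $L,E$ be subspaces with $\dim L=m\geq1$ and $\mbox{\rm codim}\,E=m-1$. Then $F$ has a critical point $u$ with
$$
\min_{E\setminus\{0\}}F\leq F(u)\leq\max_{L\setminus\{0\}}F.
$$
If $F$ is $C^2$, then $u$ can be chosen so that $F''(u)\leq0$ on a subspace of dimension $m-1$.
\end{lem}
\begin{proof}
View $F$ as a function on the projective space $P(X)$. The conclusions pass to $C^1$, respectively $C^2$, limits, by compactness of $P(X)$ and of the Grassmannian. So we may assume that $F$ is a Morse function.

Take regular values $\alpha<\min_{P(E)}F$ and $\beta>\max_{P(L)}F$. Since $L\cap E\neq\{0\}$, we have $\alpha<\beta$. The set $\{F\leq\alpha\}$ lies in $P(X)\setminus P(E)$, which deformation retracts onto $\R P^{m-2}$ (and is empty if $m=1$). Hence $H_{m-1}(\{F\leq\alpha\})$ maps to zero in $H_{m-1}(P(X))$. The set $\{F\leq\beta\}$ contains $P(L)$, whose class in $H_{m-1}(P(X))$ is nonzero. The exact sequence of the pair gives $H_{m-1}(\{F\leq\beta\},\{F\leq\alpha\})\neq0$. So there is a critical point of index $m-1$ with value in $(\alpha,\beta)$. As $F$ has finitely many critical values, it suffices to take $\alpha$ and $\beta$ close to the two extrema.
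\end{proof}

\begin{lem}\label{Gal}
Let $\lambda>0$ and suppose that \eqref{CCE} has only the trivial solution. Let $L\subset H_0^1(\Omega)$ be a subspace of dimension $m$, where $\lambda_m>\lambda$, and let $b=\max_LR$. Then there is a sequence $\{u_n\}$ such that:\\
(i) $\|u_n\|_{NL}=1$, $Q(u_n)\leq b$ and $u_n\rightharpoonup0$ in $H_0^1(\Omega)$;\\
(ii) if $p>2$, there are subspaces $Z_n\subset H_0^1(\Omega)$ of dimension $m-1$ with
$$
Q(\va)\leq(2p-1)b\int_\Omega V_n\va^2dx\quad\mbox{for all }\va\in Z_n,\qquad\mbox{where }V_n=W_{u_n}|u_n|^{p-2}.
$$
\end{lem}
\begin{proof}
The map $u\mapsto|u|^p$ from $L^{2^*}$ to $L^r$ is $C^1$, and it is $C^2$ if $p>2$. So $R$ has the same regularity away from $0$. For $n\geq m$, apply Lemma \ref{Morse} to $R$ on $X_n=L+\Y_n$, with $E=X_n\cap\Y_{m-1}^\perp$. By Lemma \ref{Ineq}(i), $R\geq a:=(1-\lambda/\lambda_m)S>0$ on $E\setminus\{0\}$. We obtain $u_n\in X_n$ with $\|u_n\|_{NL}=1$, $\kappa_n:=Q(u_n)\in[a,b]$ and
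\begin{equation}\label{EL}
Q(u_n,\va)=\kappa_nD(|u_n|^p,|u_n|^{p-2}u_n\va)\qquad\mbox{for all }\va\in X_n.
\end{equation}

(i) By Lemma \ref{Ineq}(i), $\{u_n\}$ is bounded in $L^1$. The compactness of $H_0^1(\Omega)\subset L^2(\Omega)$ gives $\lambda|u_n|_2^2\leq\frac12\|u_n\|^2+C|u_n|_1^2$. Since $Q(u_n)\leq b$, the sequence is bounded in $H_0^1(\Omega)$. Along a subsequence, $\kappa_n\to\kappa>0$ and $u_n\to u$ weakly and almost everywhere.

Then $|u_n|^p\rightharpoonup|u|^p$ in $L^r$. Moreover $|u_n|^{p-2}u_ne_i\to|u|^{p-2}ue_i$ strongly in $L^r$, because this sequence converges almost everywhere and is bounded in $L^{2^*/(p-1)}(\Omega)$, with $2^*/(p-1)>r$. So \eqref{EL} passes to the limit for $\va=e_i$. By density,
$$
-\Delta u-\lambda u=\kappa W_u|u|^{p-2}u
$$
weakly in $\Omega$. Thus $tu$ solves \eqref{CCE} when $t^{2p-2}=\kappa/C(N,\mu)$, and the hypothesis forces $u=0$.

(ii) Let $Z_n$ be the subspace given by Lemma \ref{Morse}. Put $\Phi=\|\cdot\|_{NL}^{2p}$ and $G=\Phi^{1/p}$. We have $Q-\kappa_nG=(R-\kappa_n)G$ on $X_n$, where $G(u_n)=1$ and $R-\kappa_n$ vanishes at $u_n$ together with its differential. Therefore
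$$
2Q(\va)-\kappa_nG''(u_n)[\va,\va]=R''(u_n)[\va,\va]\leq0\qquad\mbox{for }\va\in Z_n.
$$
Set $h=|u_n|^{p-2}u_n\va$. Since $s\mapsto s^{1/p}$ is concave,
$$
G''(u_n)[\va,\va]\leq\frac1p\Phi''(u_n)[\va,\va]=2(p-1)\int_\Omega V_n\va^2dx+2pD(h,h).
$$
Finally, $D(h,h)\leq\int_\Omega V_n\va^2dx$, because
$$
2h(x)h(y)\leq|u_n(x)|^{p-2}\va(x)^2|u_n(y)|^p+|u_n(y)|^{p-2}\va(y)^2|u_n(x)|^p.
$$
As $0<\kappa_n\leq b$, these three estimates prove (ii).
\end{proof}

\section{The case $N\geq4$}

\begin{lem}\label{test}
Let $N\geq4$, let $\lambda>0$ not be an eigenvalue, and put $j=\cn(\lambda)$. There is a subspace $L\subset H_0^1(\Omega)$ of dimension $j+1$ with $\max_LR<S$.
\end{lem}
\begin{proof}
After a translation, $\overline{B_\delta(0)}\subset\Omega$ for some $\delta>0$. Let $\eta=\vr^{(N-2)/2}$, and let $\gamma\leq C\eta$ be the value of $U_\vr$ on $\partial B_\delta$. Here and below, $C$ does not depend on $\vr$. Define
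$$
\psi=(U_\vr-\gamma)_+\in H_0^1(\Omega),\qquad\ell(u)=\int_\Omega U_\vr^{2^*-1}u\,dx,\qquad B(u)=Q(u)-S\ell(u)^2.
$$
We claim that for small $\vr$,
\begin{equation}\label{neg}
B(t\psi+v)<0\qquad\mbox{for all }(t,v)\in\R\times\Y_j\mbox{ with }(t,v)\neq(0,0).
\end{equation}
This proves the lemma. Indeed, $L=\R\psi+\Y_j$ then has dimension $j+1$, and Lemma \ref{Ineq}(iii) gives $Q(u)<S\ell(u)^2\leq S\|u\|_{NL}^2$ on $L\setminus\{0\}$.

Scaling gives $|U_\vr^{2^*-1}|_1=C\eta$, and $U_\vr\leq c_N\eta|x|^{2-N}$ gives $|\psi|_1\leq C\eta$. From $U_\vr-\gamma\leq\psi\leq U_\vr$ on $\R^N$ we get $1-C\eta^2\leq\ell(\psi)\leq1$. Also $\|\psi\|^2=\int\nabla U_\vr\cdot\nabla\psi\,dx=S\ell(\psi)$. Hence
$$
B(\psi)=S\ell(\psi)(1-\ell(\psi))-\lambda|\psi|_2^2\leq C\eta^2-\lambda|\psi|_2^2.
$$
For $v\in\Y_j$ we have $|v|_\infty+|\Delta v|_\infty\leq C|v|_2$, so the mixed term satisfies
$$
|B(\psi,v)|=\Big|\int_\Omega\psi(-\Delta v-\lambda v)dx-S\ell(\psi)\ell(v)\Big|\leq C\eta|v|_2.
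$$
Since $\lambda$ is not an eigenvalue, there is $d>0$ with $B(v)\leq Q(v)\leq-d|v|_2^2$ on $\Y_j$. Young's inequality now yields
$$
B(t\psi+v)\leq\big(C\eta^2-\lambda|\psi|_2^2\big)t^2-\frac d2|v|_2^2.
$$
As $\vr\to0$, $\psi/\eta$ tends almost everywhere to $c_N(|x|^{2-N}-\delta^{2-N})_+$. This function is not in $L^2$ when $N\geq4$. By Fatou's lemma $|\psi|_2^2/\eta^2\to\infty$, and \eqref{neg} follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{EXS}: Case $N\geq4$.}
Suppose that \eqref{CCE} has only the trivial solution. Apply Lemma \ref{Gal} to the space $L$ of Lemma \ref{test}, with $m=j+1$ and $b<S$. Since $u_n\to0$ in $L^2$,
$$
S=S\|u_n\|_{NL}^2\leq\|u_n\|^2=Q(u_n)+\lambda|u_n|_2^2\leq b+o(1),
$$
a contradiction. \hfill$\Box$

\section{The case $N=3$}

Now $p=6-\mu\in(3,6)$. We need the following two facts about linear operators.

\begin{Prop}\label{spec}
(See \cite[Theorems XIII.12 and XIII.78]{RS}.)\\
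(i) (Cwikel-Lieb-Rozenblum inequality.) There is an absolute constant $K$ with the following property. If $0\leq V\in L^{3/2}(\R^3)$ and $|\nabla z|_2^2\leq\int Vz^2dx$ for all $z$ in a subspace $Z\subset H^1(\R^3)$, then $\dim Z\leq K\int V^{3/2}dx$.\\
(ii) (Weyl's law.) For a bounded Lipschitz domain $\Omega\subset\R^3$, we have $\cn(\lambda)/\lambda^{3/2}\to w:=|\Omega|/(6\pi^2)$ as $\lambda\to\infty$.
\end{Prop}

Part (i) is the usual bound on the number of negative eigenvalues, applied to $-\Delta-2V$.

\begin{lem}\label{count}
Let $N=3$. There is $C_0=C_0(\Omega,\mu)$ such that, if $\lambda>0$ and \eqref{CCE} has only the trivial solution, then
$$
\cn(\lambda+t)-\cn(\lambda)\leq1+C_0t^{3/2}\qquad\mbox{for all }t>0.
$$
\end{lem}
\begin{proof}
Put $j=\cn(\lambda)$ and $m=\cn(\lambda+t)$. We may assume $m>j$, so that $\lambda_m>\lambda$. By Lemma \ref{Ineq}(i) and $p>2$,
$$
Q(u)\leq t|u|_2^2\leq C_1t\|u\|_{NL}^2\qquad\mbox{on }\Y_m,
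$$
with $C_1=C_1(\Omega,\mu)$. Apply Lemma \ref{Gal} with $L=\Y_m$, and set $A=(2p-1)C_1t$. Then $Q(\va)\leq A\int V_n\va^2dx$ on $Z_n$.

Write $W_n=W_{u_n}$. We have $\int W_n|u_n|^pdx=1$, and $|W_n|_{6/\mu}\leq1$ by Lemma \ref{Ineq}(ii). H\"older's inequality gives
\begin{equation}\label{V32}
\int V_n^{3/2}dx=\int\big(W_n|u_n|^p\big)^{1-\frac{\mu}{2p}}\big(W_n^{6/\mu}\big)^{\frac{\mu}{2p}}dx\leq1.
\end{equation}
With $q=6(p-2)/p\in(2,4)$, it also gives
\begin{equation}\label{V1}
|V_n|_1\leq|W_n|_{6/\mu}\,|u_n|_q^{p-2}\to0,
\end{equation}
since $u_n\rightharpoonup0$ and $H_0^1(\Omega)$ embeds compactly in $L^q(\Omega)$.

Let $k=\cn(2\lambda)$. Split each $\va\in Z_n\cap\Y_j^\perp$ as $\va=y+z$, with $y\in\Y_k\cap\Y_j^\perp$ and $z\in\Y_k^\perp$. Then $Q(\va)=Q(y)+Q(z)$ and $Q(z)\geq\frac12\|z\|^2$. The form $Q$ is positive definite on the finite dimensional space $\Y_k\cap\Y_j^\perp$, so $Q(y)\geq d|y|_\infty^2$ with $d>0$ independent of $n$. By \eqref{V1} we can fix $n$ with $2A|V_n|_1\leq d/2$. Then
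$$
d|y|_\infty^2+\frac12\|z\|^2\leq Q(\va)\leq2A\int V_n(y^2+z^2)dx\leq\frac d2|y|_\infty^2+2A\int V_nz^2dx.
$$
Hence $\va\mapsto z$ is injective on $Z_n\cap\Y_j^\perp$, and $\|z\|^2\leq4A\int V_nz^2dx$ on its image. Proposition \ref{spec}(i) and \eqref{V32} give
$$
m-1-j\leq\dim(Z_n\cap\Y_j^\perp)\leq K(4A)^{3/2}.
$$
This is the claim, with $C_0=K(4(2p-1)C_1)^{3/2}$. The constant $d$ depends on $\lambda$, but it affects only the choice of $n$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{EXS}: Case $N=3$.}
Suppose that \eqref{CCE} has only the trivial solution for a sequence of values of $\lambda$ tending to infinity. Fix $\theta>0$, take $t=\theta\lambda$ in Lemma \ref{count}, and divide by $\lambda^{3/2}$. In the limit, Weyl's law gives
$$
w\theta\leq w\big((1+\theta)^{3/2}-1\big)\leq C_0\theta^{3/2}.
$$
This is false for small $\theta$. \hfill$\Box$

\begin{Rem}
The same proof shows that the local problem \eqref{local} has a nontrivial solution for all large $\lambda$ on every bounded Lipschitz domain in $\R^3$. In Lemmas \ref{Gal} and \ref{count}, replace $\|u\|_{NL}$ by $|u|_6$, the potential $V_n$ by $u_n^4$, and the factor $2p-1$ by $5$. Then \eqref{V32} and \eqref{V1} become $|u_n|_6=1$ and $|u_n|_4\to0$.
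\end{Rem}

\end{document}
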